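# Simplicity of labelled graph C\*-algebras from one matrix estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bates–Pask simplicity theorem for labelled graph C\*-algebras, with the necessary correction to its cofinality hypothesis. The same proof gives their uniqueness and pure infiniteness theorems. The norm of a polynomial of degree $m$ in the generators agrees, up to a factor $\sqrt{2m+1}$, with the norm of its scalar coefficient matrix, and taking powers removes the factor. No gauge action, conditional expectation, AF core or groupoid is used.

## 1. Introduction

The main theorem of Bates and Pask [2, Theorem 6.4] says that the C\*-algebra of a cofinal, disagreeable labelled space is simple. It rests on their Cuntz–Krieger uniqueness theorem [2, Theorem 5.5]. They also show that the algebra is purely infinite if, in addition, every vertex connects to a repeatable path [2, Theorem 6.9].

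**The correct statement.** Read literally, the simplicity theorem is false. Jeong and Kim [9] found two problems.

* The cofinality condition of [2] is too weak. Its accepted replacement is *strong cofinality* in the form of [11, Definition 2.10].
* The paper computes relative ranges by the rule $r(A\setminus B,w)=r(A,w)\setminus r(B,w)$ [2, Remark 3.5]. This holds for left-resolving graphs and for the normal labelled spaces of the later literature, but not in general.

We use strong cofinality, and we take this rule as the definition of the relative range of a difference. Thus we need not assume that the graph is left-resolving or that the space is normal. Section 5 shows that neither repair can be omitted. It also shows that the corrected theorem covers every disagreeable labelled space whose algebra is simple.

**Previous proofs.** The main difficulty is the uniqueness theorem. I know of three routes to it.

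1. Bates and Pask [2] follow the method of Cuntz [7] and its graph version [3]. They analyse the AF fixed-point algebra of the gauge action and use faithfulness on it. They then construct a compression that preserves the norm of the conditional expectation, and conclude from faithfulness of the expectation. They run the construction again for pure infiniteness. Jeong and Kim [9] adapt this simplicity proof.
2. Carlsen, Ortega and Pardo [5, Theorems 9.9 and 9.16] construct an étale groupoid model and apply general theorems on groupoid C\*-algebras. The simplicity criterion of de Castro and van Wyk [6] also goes through a groupoid.
3. Carlsen and Kang [4] construct a partially defined topological graph and apply Katsura's uniqueness theorem.

The last two routes, and Kang's work [12], also treat more general objects, which we do not consider. Jeong, Kang and Park [10, Theorem 3.13(a)] obtain infinite projections in hereditary subalgebras when the space is disagreeable and every vertex connects to a loop. Gonçalves, Nam and Nam [8] recently derived uniqueness for the uncompleted Leavitt algebras from a reduction theorem.

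**What is new.** The contribution is the proof. One finite computation, Lemma 2, replaces all the machinery above. For a polynomial $f$ of degree at most $m$, and a representation $\pi$ that kills no vertex projection, it gives
$$\|f\|^2\le(2m+1)\,\|\pi(f)\|^2 .$$
Under taking powers, degrees grow linearly while norms of positive elements scale exponentially. Hence $\pi$ is isometric. The same lemma, again applied to powers, gives pure infiniteness. We use only elementary C\*-algebra theory, and no result of [2].

Words without short periods go back to Cuntz [7]. Removing a polynomial factor by taking powers is a classical device, familiar from groups of polynomial growth and from Haagerup's inequality. I have not found it used to prove a Cuntz–Krieger uniqueness theorem. The short steps from uniqueness to simplicity, and from a loop to an infinite projection, are the usual ones [2, 3].

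## 2. Setting and statement

Let $E$ be a directed graph without sinks, with edges labelled by the letters of an alphabet. A *word* is a nonempty finite string of letters. For a word $w$ and $A\subseteq E^0$, let $r(A,w)$ be the set of endpoints of paths that start in $A$ and have label $w$. Put $r(w)=r(E^0,w)$.

Let $\mathcal B_0$ be a family of subsets of $E^0$ that contains $\emptyset$ and every $r(w)$, and is closed under $\cap$, $\cup$ and the maps $r(\cdot,w)$. The smallest such family is the family $\mathcal E^{0,-}$ of [2]. As in [2], we assume that $\mathcal B_0$ is

* *weakly left-resolving*: $r(A\cap B,w)=r(A,w)\cap r(B,w)$ for $A,B\in\mathcal B_0$;
* *set-finite*: for each $A\in\mathcal B_0$, only finitely many letters $a$ have $r(A,a)\neq\emptyset$.

The algebra $\mathcal O=C^*(E,\mathcal L,\mathcal B_0)$ of [1, 2] is the universal C\*-algebra generated by projections $p_A$, for $A\in\mathcal B_0$, and partial isometries $s_a$, for letters $a$, subject to:

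* (i) $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
* (ii) $p_As_a=s_ap_{r(A,a)}$;
* (iii) $s_a^*s_a=p_{r(a)}$, and $s_a^*s_b=0$ for $a\ne b$;
* (iv) $p_A=\sum_a s_ap_{r(A,a)}s_a^*$.

Let $\mathcal B$ be the ring of sets generated by $\mathcal B_0$. A map from $\mathcal B_0$ to a Boolean ring that preserves $\emptyset,\cap,\cup$ extends uniquely to a homomorphism on $\mathcal B$. Indeed, one sends each cell $\bigcap A_i\setminus\bigcup B_j$ to the same expression in the images. An empty cell goes to zero because the inclusion $\bigcap A_i\subseteq\bigcup B_j$ is preserved.

In this way we extend $A\mapsto p_A$ and $A\mapsto r(A,w)$ to $\mathcal B$, and we write the second extension as $A\cdot w$. Thus $(A\setminus B)\cdot w=r(A,w)\setminus r(B,w)$ for $A,B\in\mathcal B_0$. If the graph is left-resolving, or the space is normal (that is, $\mathcal B_0=\mathcal B$), then $A\cdot w$ is just $r(A,w)$. In all cases
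$$A\cdot w\subseteq r(w),\qquad (A\cdot\mu)\cdot\nu=A\cdot\mu\nu,\qquad r(\mu)\cdot\nu=r(\mu\nu).$$

Write $s_\mu=s_{\mu_1}\cdots s_{\mu_k}$. For all $A\in\mathcal B$ and $k\ge1$, the relations give
$$s_\mu^*s_\mu=p_{r(\mu)},\qquad s_\mu^*s_\nu=0\ \text{ unless one of }\mu,\nu\text{ is a prefix of the other},\tag{1}$$
$$p_As_\mu=s_\mu p_{A\cdot\mu},\qquad s_\mu^*p_As_\mu=p_{A\cdot\mu},\tag{2}$$
$$p_A=\sum_{|\mu|=k}s_\mu p_{A\cdot\mu}s_\mu^*\qquad\text{(a finite sum)}.\tag{3}$$
These follow by induction on length for $A\in\mathcal B_0$, and then by taking differences and disjoint unions.

Say that $w$ *has no period $\le m$* if $|w|>m$ and $w$ is not a prefix of $\gamma w$ for any word $\gamma$ with $|\gamma|\le m$. Each of the following hypotheses is required for every nonempty $A\in\mathcal B$.

* **(H1) Disagreeable.** For every $m\ge1$ there is a word $w$ with no period $\le m$ such that $A\cdot w\ne\emptyset$.
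* **(H2) Strongly cofinal.** If $x_1,x_2,\dots$ are letters with $r(x_1\cdots x_n)\neq\emptyset$ for all $n$, then $r(x_1\cdots x_N)\subseteq\bigcup_i A\cdot\lambda_i$ for some $N$ and finitely many words $\lambda_i$.
* **(H3) Connects to a repeatable path.** There are words $\delta,\alpha$ and a nonempty $D\in\mathcal B$ with $D\subseteq A\cdot\delta$ and $D\subseteq D\cdot\alpha$.

In [2, 11] the hypotheses are phrased using generalised vertices. Section 5.1 checks that those versions imply ours.

**Theorem 1.** *Assume* (H1).

* **(a)** *A $*$-homomorphism $\pi$ from $\mathcal O$ to a C\*-algebra is injective if $\pi(p_A)\ne0$ for all nonempty $A\in\mathcal B$.*
* **(b)** *If* (H2) *holds, then $\mathcal O$ is simple.*
* **(c)** *If* (H2) *and* (H3) *hold, then $\mathcal O$ is also purely infinite: every nonzero hereditary subalgebra contains an infinite projection.*

## 3. The estimate

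For $m\ge1$, let $\mathcal O_m$ be the linear span of the monomials $s_\mu p_As_\nu^*$ with $A\in\mathcal B$ and $\big||\mu|-|\nu|\big|\le m$. By (3), a monomial can be *lengthened* without changing $|\mu|-|\nu|$:
$$s_\mu p_As_\nu^*=\sum_{|\gamma|=j}s_{\mu\gamma}\,p_{A\cdot\gamma}\,s_{\nu\gamma}^* .$$
To multiply two monomials, lengthen one until the inner words have equal length, and then use
$$(s_\mu p_As_\nu^*)(s_\alpha p_Bs_\beta^*)=\delta_{\nu,\alpha}\,s_\mu p_{A\cap r(\nu)\cap B}\,s_\beta^*\qquad(|\nu|=|\alpha|).\tag{4}$$
Hence $\mathcal O_m\mathcal O_n\subseteq\mathcal O_{m+n}$. Also $\mathcal O_m^*=\mathcal O_m$, and by (3) the space $\mathcal O_1$ contains each $p_A$ and each $s_a=s_ap_{r(a)}$. So $\bigcup_m\mathcal O_m$ is a dense $*$-subalgebra of $\mathcal O$.

**Lemma 2.** *Assume* (H1), *and let $0\neq f\in\mathcal O_m$. There are $y\in\mathcal O$, a nonempty $B\in\mathcal B$ and a number $\kappa\ge\|f\|^2/(2m+1)$ such that*
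$$y^*y=p_B,\qquad (fy)^*(fy)=\kappa\,p_B .$$

*Proof.* **The coefficient matrix.** Lengthen the monomials $s_\mu p_As_\nu^*$ of $f$ so that all the words $\nu$ have the same length $k$. Then all the lengths $|\mu|$ lie in $[k-m,k+m]$. Replace each $A$ by $A\cap r(\mu)\cap r(\nu)$, which does not change the monomial. Cutting these finitely many sets into pairwise disjoint nonempty pieces $C\in\mathcal B$ gives
$$f=\sum_C\sum_{\mu,\nu}c^C_{\mu\nu}\,s_\mu p_Cs_\nu^* .$$
Here each $c^C$ is a finite scalar matrix, whose row and column indices satisfy $C\subseteq r(\mu)$ and $C\subseteq r(\nu)$. Put $c=\bigoplus_Cc^C$ and $\kappa=\|c\|^2$, using the operator norm.

**The bound on $\kappa$.** We have $f=UcV^*$, where $U$ is the row with entries $s_\mu p_C$ and $V$ is the row with entries $s_\nu p_C$. By (1), the projections $s_\mu p_Cs_\mu^*$ with a fixed value of $|\mu|$ are mutually orthogonal. So $VV^*$ is a projection, and $UU^*$ is a sum of at most $2m+1$ projections. Therefore $\|f\|^2\le(2m+1)\kappa$.

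**The element $y$.** Choose a piece $C$ and a unit vector $\xi$ with $\|c^C\xi\|^2=\kappa$. By (H1), choose $w$ with no period $\le2m$ such that $B=C\cdot w$ is nonempty. Put $t=p_Cs_w=s_wp_B$. If $\mu,\mu'$ are any two row or column indices of $c^C$, then
$$(s_\mu t)^*(s_{\mu'}t)=\delta_{\mu,\mu'}\,p_B.\tag{5}$$
For $\mu=\mu'$ this holds because $C\subseteq r(\mu)$. Suppose that $\mu\ne\mu'$, say with $|\mu|\le|\mu'|$. The left side equals $p_Bs_{\mu w}^*s_{\mu'w}p_B$, which vanishes unless $\mu w$ is a prefix of $\mu'w$. In that case $\mu'=\mu\gamma$ with $1\le|\gamma|\le2m$, and $w$ is a prefix of $\gamma w$. This contradicts the choice of $w$, so (5) holds.

Let $y=\sum_\nu\xi_\nu s_\nu t$. The words $\nu$ have equal length, the pieces are disjoint, and $t=p_Ct$. Hence
$$fy=\sum_\mu(c^C\xi)_\mu\,s_\mu t .$$
By (5), $y^*y=p_B$ and $(fy)^*(fy)=\|c^C\xi\|^2p_B=\kappa p_B$. ∎

## 4. Proof of Theorem 1

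**(a) Uniqueness.** Let $0\ne f\in\mathcal O_m$, and take $y,B,\kappa$ from Lemma 2. Since $\pi(p_B)\ne0$, we have $\|\pi(y)\|=1$ and $\|\pi(f)\pi(y)\|^2=\kappa$. Thus
$$\|f\|^2\le(2m+1)\,\|\pi(f)\|^2 .$$
Apply this inequality to $(f^*f)^n\in\mathcal O_{2mn}$ to get
$$\|f\|^{4n}\le(4mn+1)\,\|\pi(f)\|^{4n}.$$
Taking $4n$-th roots and letting $n\to\infty$ gives $\|f\|\le\|\pi(f)\|$. So $\pi$ is isometric on a dense subalgebra, and hence on $\mathcal O$. ∎

**(b) Simplicity.** We show that every nonzero $*$-homomorphism $\pi$ on $\mathcal O$ is injective. By (3), $\pi(s_{x_1})\ne0$ for some letter $x_1$, so $\pi(p_{r(x_1)})\ne0$. Whenever $\pi(p_{r(x_1\cdots x_n)})\ne0$, formula (3) with $k=1$ supplies a letter $x_{n+1}$ with $\pi(p_{r(x_1\cdots x_{n+1})})\ne0$. This produces a sequence to which (H2) applies.

For any nonempty $A\in\mathcal B$, (H2) and (2) now give
$$p_{r(x_1\cdots x_N)}\le\sum_ip_{A\cdot\lambda_i}=\sum_is_{\lambda_i}^*p_As_{\lambda_i}.$$
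Hence $\pi(p_A)\neq0$, and $\pi$ is injective by (a). ∎

**(c) Pure infiniteness.** Let $h$ be a positive element of norm $1$ in a hereditary subalgebra. The proof of (b), applied to the identity map, shows that $p_A\ne0$ for every nonempty $A\in\mathcal B$.

*The subalgebra contains a projection equivalent to some $p_B\ne0$.* By density, choose $m$ and a positive $g\in\mathcal O_m$ with $\|g\|=1$ and $\|h-g\|\le\frac14$. Since $\tau^{2n}(\tau-\frac12)\ge-4^{-n}$ for all $\tau\ge0$, we have, in the unitisation,
$$g^nhg^n\ \ge\ g^{2n}\big(g-\tfrac14\big)\ \ge\ \tfrac14g^{2n}-4^{-n}.$$
Fix $n$ so large that
$$\varepsilon:=\frac1{4(2mn+1)}-4^{-n}>0.$$
Apply Lemma 2 to $g^n\in\mathcal O_{mn}$, and put $z=h^{1/2}g^ny$. Then $z=zp_B$ and $z^*z\ge\varepsilon p_B$, so $z^*z$ is invertible in $p_B\mathcal Op_B$. The element $v=z(z^*z)^{-1/2}$ satisfies $v^*v=p_B$ and $vv^*\in h^{1/2}\mathcal Oh^{1/2}$. Thus $vv^*$ lies in the hereditary subalgebra.

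*The projection $p_B$ is infinite.* Take $\delta,\alpha,D$ from (H3) for the set $B$. By (1) and (2), the partial isometry $s_\delta p_D$ has initial projection $p_D$ and final projection below $p_B$. So it suffices to show that $p_D$ is infinite. Likewise, $u=s_\alpha p_D$ satisfies $u^*u=p_D$ and $p_Du=u$. We need only show that $uu^*\ne p_D$.

Suppose that $uu^*=p_D$. Then $p_D=u^ju^{*j}=s_{\alpha^j}p_Ds_{\alpha^j}^*$ for all $j\ge1$. By (H1), choose $w$ with no period $\le|\alpha|$ and $D\cdot w\ne\emptyset$, and take $j\ge|w|$. The word $w$ is not a prefix of $\alpha^j$, since it would then be a prefix of $\alpha w$. So (1) and (2) give $p_{D\cdot w}=s_w^*p_Ds_w=0$, a contradiction. ∎

## 5. The hypotheses

This section matches Theorem 1 to the statements in the literature and checks that $\mathcal O\neq0$. It is not used in Sections 3 and 4.

### 5.1. Generalised vertices

In [2], $\mathcal B_0=\mathcal E^{0,-}$, the graph has no sources, and each set in $\mathcal B_0$ receives only finitely many words of each length. The generalised vertex $[v]_\ell$ consists of the vertices that receive the same words of length $\le\ell$ as $v$.

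This set belongs to $\mathcal B$. To see this, choose a letter $a$ with $v\in r(a)$. Only finitely many words $\beta$ with $|\beta|\le\ell$ have $r(\beta)\cap r(a)\ne\emptyset$, and $[v]_\ell$ is a cell of the partition of $r(a)$ by these ranges.

Every $A\in\mathcal B$ is a Boolean combination of finitely many sets $r(\beta)$. Therefore
$$v\in A\in\mathcal B\quad\Longrightarrow\quad[v]_\ell\subseteq A\ \text{ for all large }\ell.\tag{6}$$
With relative ranges computed as in Section 2, the hypotheses translate as follows.

* Disagreeability in [2] gives, for each $v$ and all large $\ell$, arbitrarily long words $w$ with $[v]_\ell\cdot w\neq\emptyset$ that have no factorisation $w=\beta w'=w'\gamma$ with $|\beta|=|\gamma|\le\ell$. For $|w|>\ell$, this says exactly that $w$ has no period $\le\ell$. So (6) gives (H1).
* Strong cofinality in [11] is (H2) for the sets $A=[v]_\ell$. By (6), it is equivalent to (H2).
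* The repeatable path condition of [2] gives, for each $[v]_m$, words $\delta,\alpha$ and a vertex $u\in[v]_m\cdot\delta\alpha$ such that $[u]_\ell\subseteq[u]_\ell\cdot\alpha$ for all large $\ell$. By (6), (H3) holds with the words $\delta\alpha,\alpha$ and with $D=[u]_\ell$ for large $\ell$.

Thus Theorem 1(b) and (c) contain the corrected Theorems 6.4 and 6.9 of [2]. Part (a) is their Theorem 5.5 in the form in which it is used there: the space is disagreeable, and the representation is nonzero on generalised vertices.

### 5.2. The projections are nonzero

**Lemma 3.** *If $A\in\mathcal B$ and $A\cdot w\ne\emptyset$ for arbitrarily long words $w$, then $p_A\ne0$.*

*Proof.* We use the usual Fock construction. Take a Hilbert space with orthonormal basis $e_{w,v}$, where $w$ is a word and $v\in r(w)$. Let $P_B$ project onto the span of the $e_{w,v}$ with $v\in B\cdot w$. Let $S_ae_{w,v}=e_{aw,v}$ if $v\in r(aw)$, and $0$ otherwise. These operators satisfy (i)–(iii), and they satisfy (iv) on basis vectors with $|w|\ge2$.

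Let $Q_n$ project onto the span of the basis vectors with $|w|\ge n$. In the C\*-algebra generated by the $P_B$ and $S_a$, the operators $T$ with $\|TQ_n\|\to0$ form a closed ideal, because the generators and their adjoints change $|w|$ by at most one. All four relations hold in the quotient. The image of $P_A$ is nonzero, since $\|P_AQ_n\|=1$ for all $n$. ∎

### 5.3. Strong cofinality cannot be weakened

The following argument is adapted from [9, Theorem 3.8] and [11, Theorem 2.11].

**Proposition 4.** *If* (H1) *holds and $\mathcal O$ is simple, then* (H2) *holds.*

*Proof.* By (H1) and Lemma 3, $p_F\ne0$ for every nonempty $F\in\mathcal B$. Suppose that (H2) fails for $A$ and $x_1,x_2,\dots$. Let $\mathcal H$ consist of the sets in $\mathcal B$ that are covered by finitely many sets $A\cdot\lambda$. By (3) and (4), the monomials $s_\mu p_Ds_\nu^*$ with $D\in\mathcal H$ have as their closed span an ideal $I$ containing $p_A$.

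Let $f$ be a finite linear combination of these monomials. Lengthen them so that every $\nu$ has length $k$, and let $D_0\in\mathcal H$ be the union of the sets $D$ that then occur. Put $w=x_2\cdots x_{k+1}$. The set $F=r(x_1w)\setminus D_0$ is nonempty because (H2) fails. The nonzero element $t=s_wp_F$ satisfies $ft=0$ and $p_{r(x_1)}t=t$. Hence $\|p_{r(x_1)}-f\|\ge1$, and $I$ is a proper nonzero ideal. ∎

### 5.4. Both repairs are needed

**Cofinality** (Jeong and Kim [9, Example 3.6]). Take vertex set $\mathbb Z$, edges $n\to n+1$ labelled $b$, edges $n\to n-1$ labelled $c$, and a loop at $0$ labelled $a$. This is the example of [2, §7.2], which is cofinal and disagreeable in the sense of that paper.

Here $\mathcal E^{0,-}$ consists of $\mathbb Z$ and the finite sets. The relations are satisfied by $p_{\mathbb Z}=1$, $p_F=0$ for finite $F$, $s_a=0$, and two isometries $s_b,s_c$ whose range projections sum to $1$. This nonzero representation kills $p_{\{0\}}$, which is nonzero by Lemma 3. So $\mathcal O$ is not simple.

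**Relative ranges.** Take two vertices $u,v$. Put loops labelled $a,b,c$ at $u$ and a loop labelled $a$ at $v$. Add an edge $u\to v$ labelled $b$ and an edge $v\to u$ labelled $a$. Then $\mathcal E^{0,-}=\{\emptyset,\{u\},\{u,v\}\}$ is a chain, so it is weakly left-resolving.

The graph is finite and strongly connected, and both vertices emit $a^nb$ for all $n\ge1$. So (H1) and (H2) would hold if $A\cdot w$ were replaced by the literal range $r(A,w)$.

However, the relations are satisfied by $p_{\{u\}}=p_{\{u,v\}}=1$ and three isometries whose range projections sum to $1$. This representation kills $p_{\{v\}}$. That projection is nonzero by Lemma 3, because $\{v\}\cdot a^n=\{v\}$ for all $n$. Again $\mathcal O$ is not simple.
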